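\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}

\begin{document}

\title[Gevrey smoothing by a maximum principle]
{Gevrey smoothing for the non-cutoff homogeneous\\ Kac equation by a maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Lekrine and Xu on the Gevrey
regularity of weak solutions of the homogeneous Kac equation without
cutoff. It consists of a maximum principle for the Fourier transform of
the solution. It yields the endpoint Gevrey index $1/(2s)$ for all
$0<s<1$ and all positive times, and it applies to the Boltzmann equation
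for Maxwellian molecules without any symmetry assumption.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the Cauchy problem for the spatially homogeneous Kac
equation
\begin{equation}\label{kac}
\partial_t f=K(f,f),\quad v\in\RR,\ t>0;\qquad f|_{t=0}=f_0\geq0 .
\end{equation}
The collision operator is
\[
K(f,f)=\int_{\RR}\int_{-\pi/2}^{\pi/2}\beta(\theta)
\{f(v_*')f(v')-f(v_*)f(v)\}\,d\theta\,dv_* ,
\]
with $v'=v\cos\theta-v_*\sin\theta$ and $v_*'=v\sin\theta+v_*\cos\theta$.
As in \cite{LX}, the cross-section is
\begin{equation}\label{beta}
\beta(\theta)=C_0\,\frac{\cos\theta}{|\sin\theta|^{1+2s}},
\qquad C_0>0,\quad 0<s<1 .
\end{equation}

We write $\langle v\rangle=(1+|v|^2)^{1/2}$,
$\|f\|_{L^1_k}=\int\langle v\rangle^k|f|\,dv$ and
$\hat f(\xi)=\int e^{-iv\cdot\xi}f(v)\,dv$. A function $u$ belongs to the
Gevrey class $G^\alpha(\RR^d)$, $\alpha>0$, if
$e^{c\langle D\rangle^{1/\alpha}}u\in L^2(\RR^d)$ for some $c>0$. These
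classes increase with $\alpha$.

A \emph{weak solution} of \eqref{kac} on $[0,T_0]$ is a function $f\geq0$
with $\sup_{0\le t\le T_0}\|f(t)\|_{L^1_2}<\infty$ such that, for all
$t\in[0,T_0]$ and $h\in C_c^\infty$,
\begin{equation}\label{weak}
\int f(t)h\,dv-\int f_0h\,dv
=\int_0^t\!\iint f(\tau,v)f(\tau,v_*)\,Lh(v,v_*)\,dv\,dv_*\,d\tau ,
\end{equation}
where
\[
Lh=\lim_{\varepsilon\to0}L_\varepsilon h,\qquad
L_\varepsilon h(v,v_*)=\int_{\varepsilon\le|\theta|\le\pi/2}
\beta(\theta)\{h(v')-h(v)\}\,d\theta .
\]
For a solution in $L^\infty([0,T_0];L^1_2\cap L\log L)$ we use, as usual,
the representative that is weakly continuous in time. By the
Dunford--Pettis theorem it takes its values in $L^1$, and it satisfies the
above conditions at every $t$.

Desvillettes \cite{D} constructed weak solutions and showed that they
become smooth when all moments of $f_0$ are finite. Lekrine and Xu
\cite[Theorem 1.1]{LX} then proved the following. If $0<s'<s<1/2$, a weak
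solution in $L^\infty([0,T_0];L^1_{2+2s}\cap L\log L)$ belongs to
$G^{1/(2s')}(\RR)$ on some time interval $0<t\le T_*$. We prove their
theorem in a stronger form.

\begin{theorem}\label{thm1}
Let $\beta$ be given by \eqref{beta} with $0<s<1$, and let $f$ be a weak
solution of \eqref{kac} on $[0,T_0]$. Then there is $\lambda>0$, depending
on $\beta$, $f$ and $T_0$, such that
\begin{equation}\label{decay}
|\hat f(t,\xi)|\le\|f_0\|_{L^1}\,e^{-\lambda t|\xi|^{2s}},
\qquad 0\le t\le T_0,\quad |\xi|\geq1 .
\end{equation}
In particular $f(t,\cdot)\in G^{\frac1{2s}}(\RR)\subset G^{\frac1{2s'}}(\RR)$
for all $0<t\le T_0$ and $0<s'<s$.
\end{theorem}

\begin{remark}
The theorem of \cite{LX} thus holds with $T_*=T_0$ and also for $s'=s$.
The moment of order $2+2s$ is not needed. Neither is the entropy, apart
from the choice of representative made above.
\end{remark}

The second result of \cite{LX} concerns the Boltzmann equation for
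Maxwellian molecules,
\begin{equation}\label{boltz}
\partial_t g=\int_{\RR^d}\int_{\Sph^{d-1}}b(\cos\theta)
\{g(v_*')g(v')-g(v_*)g(v)\}\,d\sigma\,dv_*,\qquad g|_{t=0}=g_0 .
\end{equation}
Here $d\geq2$ and
\[
v'=\frac{v+v_*}2+\frac{|v-v_*|}2\,\sigma,\qquad v_*'=v+v_*-v',\qquad
\cos\theta=\frac{v-v_*}{|v-v_*|}\cdot\sigma .
\]
We assume that $b\geq0$ and that, for some $K_0>0$, $0<\theta_0\le\pi/2$
and $0<s<1$,
\begin{equation}\label{b}
\begin{gathered}
\int_0^\pi\theta^2\,b(\cos\theta)\sin^{d-2}\theta\,d\theta<\infty,\\
b(\cos\theta)\sin^{d-2}\theta\geq K_0\,\theta^{-1-2s}
\quad\text{for }0<\theta\le\theta_0 .
\end{gathered}
\end{equation}
Weak solutions are defined by \eqref{weak}, now with
$L_\varepsilon h=\int_{\theta\geq\varepsilon}b(\cos\theta)\{h(v')-h(v)\}\,d\sigma$.

\begin{theorem}\label{thm2}
Assume \eqref{b}, and let $g$ be a weak solution of \eqref{boltz} on
$[0,T_0]$. Then \eqref{decay} holds with $g,g_0$ in place of $f,f_0$, and
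$g(t,\cdot)\in G^{\frac1{2s}}(\RR^d)$ for $0<t\le T_0$.
\end{theorem}

Since $T_0$ is arbitrary, this contains \cite[Theorem 1.3]{LX}, which gives
$G^{1/(2s')}$ regularity for radial solutions when $d=3$ and $s'<s<1/2$.

The proof in \cite{LX} rests on weighted $L^2$ estimates. It uses the
coercivity estimate of \cite{ADVW}, commutator estimates for an exponential
mollifier, and a preliminary $H^\infty$ smoothing theorem. Glangetas and
Najeme \cite{GN} treated $1/2\le s<1$. Barbaroux, Hundertmark, Ried and
Vugalter \cite{BHRV} reached the index $1/(2s)$ for all $t>0$ and for both
equations. They use the same three tools, together with an induction on the
frequency and Kolmogorov--Landau inequalities. Their results already
contain the two theorems of \cite{LX}, but they require moments of order
higher than two when $s>\log(9/5)/\log2$. None of these tools enters the
proof below.

The closest work in method is that of Desvillettes, Furioli and Terraneo
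\cite{DFT}. They prove the \emph{propagation} of Gevrey regularity by
showing, through Wild sums, that a bound $|\hat f|\le e^{-\Psi(\xi)}$
persists when $\Psi$ is subadditive in $|\xi|^2$. We take from them this
use of subadditivity and the weights $\min(|\xi|^2,|\xi|^{2s})$. What we
add is that the bounded weight $\min(|\xi|^2,1)$, which is admissible for
every integrable datum, is \emph{strictly} subadditive on a set of angles
of measure $c|\xi|^{2s}$. At a first point of contact, this gain pays for a
term $\lambda t|\xi|^{2s}$ in the weight, and so regularity is produced.
The same angles are responsible for the coercivity in \cite{ADVW}, and
pointwise estimates of $\hat f$ for \eqref{kac} go back to \cite{D}. First
contact arguments for Fourier modes were used by Mattingly and Sinai
\cite{MS} for the Navier--Stokes equations.

\section{Fourier analysis of the Kac equation}\label{sec2}

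We shall use only the following three properties of the normalized Fourier
transform $\varphi$ of the solution. We state them in $\RR^d$ so that they
serve for both equations.

\smallskip
\noindent(H-1) The function $\varphi$ is continuous on
$[0,T_0]\times\RR^d$, and each $\varphi(t,\cdot)$ is the Fourier transform
of a probability density.

\smallskip
\noindent(H-2) For each $\xi\neq0$, the function $\varphi(\cdot,\xi)$ is of
class $C^1$ on $[0,T_0]$, and
\begin{equation}\label{bob}
\partial_t\varphi(t,\xi)=\int
\{\varphi(t,\xi^+)\varphi(t,\xi^-)-\varphi(t,\xi)\}\,d\mu_\xi,
\qquad |\xi^+|^2+|\xi^-|^2=|\xi|^2 .
\end{equation}
Here $\mu_\xi$ is a positive measure in the angular variable, on which
$\xi^\pm$ depend. The integral is the limit, as $\varepsilon\to0$, of the
integrals over $|\theta|\geq\varepsilon$.

\smallskip
\noindent(H-3) There are $R_0\geq2$ and $c_1>0$ such that the set of angles
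$E_\xi=\{|\xi^+|\geq1,\ |\xi^-|\geq1\}$ satisfies
$\mu_\xi(E_\xi)\geq c_1|\xi|^{2s}$ for $|\xi|\geq R_0$.

\smallskip
Equation \eqref{bob} is Bobylev's formula \cite{B}. We include its
derivation for weak solutions.

\begin{proposition}\label{prop-kac}
Let $f$ be a weak solution of \eqref{kac} with $m=\|f_0\|_{L^1}>0$. Then
$\varphi=\hat f/m$ satisfies {\rm(H-1)--(H-3)}, with
$\xi^+=\xi\cos\theta$, $\xi^-=\xi\sin\theta$ and
$d\mu_\xi=m\beta(\theta)\,d\theta$.
\end{proposition}

\begin{proof}
Let $h$ be bounded together with its first two derivatives. We have
$v'-v=v(\cos\theta-1)-v_*\sin\theta$. By Taylor's formula, the mean of
$h(v')-h(v)$ over the two angles $\pm\theta$ is therefore at most
$C\theta^2\|h\|_{C^2}(1+|v|^2+|v_*|^2)$ in modulus. Since
$\int\theta^2\beta\,d\theta<\infty$, we get
\begin{equation}\label{taylor}
|Lh|+\frac{|Lh-L_\varepsilon h|}{\rho(\varepsilon)}
\le C\|h\|_{C^2}(1+|v|^2+|v_*|^2)
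\end{equation}
for some function $\rho(\varepsilon)>0$ that tends to $0$ with
$\varepsilon$.

Apply \eqref{weak} to $\chi(v/n)e^{-iv\cdot\xi}$, where
$\chi\in C_c^\infty$ equals $1$ near the origin, and let $n\to\infty$. By
\eqref{taylor} and dominated convergence, \eqref{weak} holds for
$h=e^{-iv\cdot\xi}$. Taking $\xi=0$ gives $\int f(t)\,dv=m$. By
\eqref{weak} and \eqref{taylor}, $\varphi$ is continuous in $t$. It is also
Lipschitz in $\xi$, uniformly in $t$, because $\|f(t)\|_{L^1_1}$ is
bounded. This proves (H-1).

For the same $h$, Fubini's theorem and the evenness of $\beta$ give
\begin{equation}\label{trunc}
\frac1m\iint f(t,v)f(t,v_*)\,L_\varepsilon h\,dv\,dv_*
=\int_{|\theta|\geq\varepsilon}
\{\varphi(t,\xi^+)\varphi(t,\xi^-)-\varphi(t,\xi)\}\,d\mu_\xi .
\end{equation}
This is a continuous function of $t$, and by \eqref{taylor} it converges
uniformly on $[0,T_0]$ as $\varepsilon\to0$. We may therefore differentiate
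\eqref{weak} in $t$, which gives (H-2).

Finally, if $|\xi|\geq2$, then $E_\xi$ contains all angles with
$1\le|\xi\sin\theta|\le\sqrt2$. Hence
\[
\mu_\xi(E_\xi)\geq2mC_0\int_{1/|\xi|}^{\sqrt2/|\xi|}\frac{du}{u^{1+2s}}
=\frac{mC_0}{s}(1-2^{-s})\,|\xi|^{2s},
\]
which is (H-3) with $R_0=2$.
\end{proof}

The next lemma supplies the initial and boundary values for the maximum
principle. It is a form of Cram\'er's classical estimate for characteristic
functions \cite{C}; see \cite{ADVW,DFT} for similar bounds. Put
\[
\omega_0(\xi)=\min(|\xi|^2,1),\qquad
P=\{(t,\xi)\in[0,T_0]\times\RR^d:\ t=0\ \text{ or }\ |\xi|\le R_0\}.
\]

\begin{lemma}\label{low}
If {\rm(H-1)} holds and $R_0\geq2$, there is $\kappa>0$ such that
$|\varphi|\le e^{-2\kappa\omega_0}$ on $P$.
\end{lemma}

\begin{proof}
Let $p_t$ be the density whose Fourier transform is $\varphi(t,\cdot)$. The
function
\[
q(t,\xi)=1-|\varphi(t,\xi)|^2
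=2\iint\sin^2\Big(\frac{\xi\cdot(v-w)}2\Big)\,p_t(v)p_t(w)\,dv\,dw
\]
is continuous. It is positive for $\xi\neq0$, since the sine then vanishes
only on a null set. Moreover $q(0,\xi)\to1$ as $|\xi|\to\infty$, by the
Riemann--Lebesgue lemma. By compactness, there is $a>0$ such that $q\geq a$
on $P\cap\{|\xi|\geq1\}$.

If $0<|\xi|<1$, choose a positive integer $n$ with $1\le n|\xi|\le2$. Since
$|\sin nx|\le n|\sin x|$,
\[
a\le q(t,n\xi)\le n^2q(t,\xi)\le4|\xi|^{-2}q(t,\xi).
\]
Thus $q\geq a\omega_0/4$ on $P$. As $|\varphi|\le e^{-q/2}$, we can take
$\kappa=a/16$.
\end{proof}

\section{Gevrey regularizing effect of weak solutions}\label{sec3}

\begin{theorem}\label{max}
If $\varphi$ satisfies {\rm(H-1)--(H-3)}, there is $\lambda>0$ such that
$|\varphi(t,\xi)|\le e^{-\lambda t|\xi|^{2s}}$ for $0\le t\le T_0$ and
$|\xi|\geq1$.
\end{theorem}

\begin{proof}
Take $\kappa$ from Lemma \ref{low}, and choose $\lambda>0$ so small that
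\begin{equation}\label{lambda}
\lambda T_0R_0^{2s}<\kappa,\qquad \lambda<c_1(1-e^{-\kappa}).
\end{equation}
Set
\[
\omega_s(\xi)=\min(|\xi|^2,|\xi|^{2s}),\qquad
\Psi(t,\xi)=\kappa\,\omega_0(\xi)+\lambda t\,\omega_s(\xi),\qquad
U=e^{\Psi}|\varphi| .
\]
It suffices to prove that $U\le1$. We have $U(t,0)=1$. Since
$\omega_s\le R_0^{2s}\omega_0$ for $|\xi|\le R_0$, Lemma \ref{low} and the
first condition in \eqref{lambda} give
\begin{equation}\label{bdry}
U<1\quad\text{on }P\cap\{\xi\neq0\}.
\end{equation}

For $\omega=\omega_0$ or $\omega_s$, the quotient $\omega(\xi)/|\xi|^2$ is
nonincreasing in $|\xi|$, so that
$\omega(\xi^\pm)\geq\omega(\xi)|\xi^\pm|^2/|\xi|^2$. Adding these two
inequalities gives $\omega(\xi^+)+\omega(\xi^-)\geq\omega(\xi)$. On $E_\xi$
we have $\omega_0(\xi^+)=\omega_0(\xi^-)=\omega_0(\xi)=1$. Therefore
\begin{equation}\label{gain}
\Psi(t,\xi^+)+\Psi(t,\xi^-)-\Psi(t,\xi)\geq\kappa\,\mathbf 1_{E_\xi}.
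\end{equation}

Suppose that $U>1$ at some point, and let $R$ be the modulus of its
frequency. By \eqref{bdry}, $R>R_0$. The set
\[
\{(t,\xi):\ 0\le t\le T_0,\ R_0\le|\xi|\le R,\ U(t,\xi)\geq1\}
\]
is compact and nonempty. Let $(t_*,\xi)$ be a point of it with the smallest
time coordinate. By \eqref{bdry}, $t_*>0$. Also $U(t,\eta)\le1$ for $t<t_*$
and $|\eta|\le R$, and by continuity this remains true at $t=t_*$. In
particular $U(t_*,\xi)=1$. Hence $\varphi(t_*,\xi)\neq0$, and the
derivative of $\log U(\cdot,\xi)$ at $t_*$, taken from the left, is
nonnegative.

On the other hand, $|\xi^\pm|\le|\xi|\le R$, so that
$|\varphi(t_*,\xi^\pm)|\le e^{-\Psi(t_*,\xi^\pm)}$, whereas
$|\varphi(t_*,\xi)|=e^{-\Psi(t_*,\xi)}$. By \eqref{gain},
\[
\operatorname{Re}
\frac{\varphi(t_*,\xi^+)\varphi(t_*,\xi^-)}{\varphi(t_*,\xi)}-1
\le-(1-e^{-\kappa})\,\mathbf 1_{E_\xi}.
\]
Integrate this over $|\theta|\geq\varepsilon$ and let $\varepsilon\to0$.
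By (H-2), (H-3) and \eqref{lambda},
\[
\partial_t\log U(t_*,\xi)
=\lambda|\xi|^{2s}
+\operatorname{Re}\frac{\partial_t\varphi(t_*,\xi)}{\varphi(t_*,\xi)}
\le\big(\lambda-c_1(1-e^{-\kappa})\big)|\xi|^{2s}<0 .
\]
This is a contradiction.
\end{proof}

\medskip\noindent\textbf{End of proof of Theorem \ref{thm1}.}
If $f_0=0$, then $f=0$ by the conservation of mass shown in the proof of
Proposition \ref{prop-kac}. Otherwise \eqref{decay} follows from that
proposition and Theorem \ref{max}. The function $\hat f(t,\cdot)$ is
bounded and $\langle\xi\rangle^{2s}\le1+|\xi|^{2s}$. So \eqref{decay} shows
that $e^{\frac12\lambda t\langle\xi\rangle^{2s}}\hat f(t,\xi)$ is square
integrable for $0<t\le T_0$. By Plancherel's theorem,
$f(t,\cdot)\in G^{\frac1{2s}}(\RR)$. \qed

\section{The Boltzmann equation for Maxwellian molecules}\label{sec4}

No reduction to the Kac equation is needed. We only have to check the three
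properties again.

\begin{proposition}\label{prop-boltz}
Assume \eqref{b}, and let $g$ be a weak solution of \eqref{boltz} with
$m=\|g_0\|_{L^1}>0$. Then $\varphi=\hat g/m$ satisfies
{\rm(H-1)--(H-3)}, with
\[
\xi^\pm=\frac{\xi\pm|\xi|\sigma}2,\qquad
d\mu_\xi=m\,b(\cos\theta)\,d\sigma,\qquad
\cos\theta=\frac{\xi}{|\xi|}\cdot\sigma .
\]
\end{proposition}

\begin{proof}
Let $k=(v-v_*)/|v-v_*|$. On the set of those $\sigma$ that make a given
angle $\theta$ with $k$, the vector $v'-v$ has length
$|v-v_*|\sin(\theta/2)$ and mean $-(v-v_*)\sin^2(\theta/2)$. Taylor's
formula and the first condition in \eqref{b} therefore give \eqref{taylor}.

Next, let $h=e^{-iv\cdot\xi}$ with $\xi\neq0$, and let $b_\varepsilon$ be
the kernel truncated to angles $\theta\geq\varepsilon$. Changing $\sigma$
by a reflection that exchanges $k$ and $\xi/|\xi|$, we obtain
\[
\int_{\Sph^{d-1}}b_\varepsilon(k\cdot\sigma)\,e^{-iv'\cdot\xi}\,d\sigma
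=\int_{\Sph^{d-1}}b_\varepsilon\Big(\frac{\xi}{|\xi|}\cdot\sigma\Big)\,
e^{-iv\cdot\xi^+-iv_*\cdot\xi^-}\,d\sigma .
\]
This gives \eqref{trunc} with $g$ in place of $f$. Moreover
$|\xi^+|=|\xi|\cos(\theta/2)$ and $|\xi^-|=|\xi|\sin(\theta/2)$. Now (H-1)
and (H-2) follow from \eqref{taylor} and \eqref{trunc} exactly as in
Proposition \ref{prop-kac}.

Finally, let $R_0=2\pi/\theta_0$ and $|\xi|\geq R_0$. If
$\pi/|\xi|\le\theta\le2\pi/|\xi|$, then $\theta\le\theta_0\le\pi/2$ and
$|\xi^+|\geq|\xi^-|\geq|\xi|\theta/\pi\geq1$. By the second condition in
\eqref{b},
\[
\mu_\xi(E_\xi)\geq mK_0\,|\Sph^{d-2}|
\int_{\pi/|\xi|}^{2\pi/|\xi|}\frac{d\theta}{\theta^{1+2s}}
=c_1|\xi|^{2s}
\]
with $c_1>0$ independent of $\xi$. This is (H-3).
\end{proof}

\medskip\noindent\textbf{End of proof of Theorem \ref{thm2}.}
The case $g_0=0$ is again trivial. Otherwise Proposition \ref{prop-boltz}
and Theorem \ref{max} give \eqref{decay} for $g$. The Gevrey regularity
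follows by Plancherel's theorem, as at the end of Section \ref{sec3}. \qed

\end{document}
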